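\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,euscript}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{\bf Theorem}
\newtheorem{lem}[thm]{\bf Lemma}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\eS}{{\EuScript S}}
\newcommand{\eC}{{\EuScript C}}
\newcommand{\eN}{{\EuScript N}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\al}{\alpha}
\newcommand{\da}{\delta}
\newcommand{\Da}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\vse}{\hfill$\blacksquare$\medskip}

\title{When one intersection point can break OSC:\\ the sharp threshold $1/2$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A post-critically finite self-similar set on the line may violate the open set condition. We prove that the dimensions of such sets fill exactly the interval $(0,1/2]$. Each value is attained by three maps whose pieces have only one intersection point, and two maps never suffice. Without post-critical finiteness, one intersection point can break OSC in every dimension below $1$. The bound $1/2$ comes from a projection theorem: almost every projection of a strongly separated homogeneous planar self-similar measure, without rotations and of dimension greater than $1$, has a H\"older continuous density.
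\end{abstract}

\subsection{Introduction}

Our main result is the following.

\begin{thm}\label{main}
{\bf (i)} For every $s\in(0,1/2]$ there is a system $\eS=\{S_1,S_2,S_3\}$ of contraction similarities in $\rr$, with totally disconnected attractor $K$, such that:\\
1. $\eS$ has neither OSC nor the weak separation property;\\
2. $K_2\cap K_3$ is one point, the other pairs of pieces are disjoint, and $\eS$ is post-critically finite;\\
3. both $\dim_HK$ and the similarity dimension of $\eS$ equal $s$, and $H^s(K)=0$.\\
{\bf (ii)} Conversely, if a post-critically finite system of contraction similarities in $\rr$ fails OSC, then it has at least three maps and its similarity dimension is at most $1/2$.
\end{thm}

Bandt and Rao \cite{BR} proved that finite overlap forces the open set condition (OSC) for connected self-similar sets in the plane. Deng and Lau \cite{DL} derived OSC from post-critical finiteness (PCF) when the linear parts are commensurable. Kamalutdinov and Tetenov \cite{KT} showed that PCF alone is not enough. Their example on the line has one intersection point and six maps with ratios below $1/36$, so its dimension is below $1/2$. An orientation-preserving version is due to Kadirova (see \cite{SX}). Simon and Xiao \cite{SX} recently found four-map systems with one intersection point and without OSC; these have a point with infinitely many addresses and are not PCF.

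Part (i) develops the scheme of \cite{KT}: two pieces approach their common point from the same side at incommensurable rates, and a parameter is put in general position. The usual dimension count stops short of $s=1/2$, so a different argument is used. Part (ii) shows that the barrier met by general position is real. It rests on an estimate of the overlap which has no exceptional parameters.

\begin{thm}\label{overlap}
If a system of contraction similarities in $\rr$ has incommensurable ratios and fails OSC, then its critical set $\eC=\bigcup_{i\ne j}K_i\cap K_j$ satisfies
$$\dim_H\eC\ge 2\dim_HK-1 .$$
\end{thm}

In the opposite direction, it is shown in \cite{SX} that $\overline{\dim}_B\,\eC\le\max\{0,2s-1\}$ for almost every member of a transversal family. Neither PCF in Theorem \ref{main}(ii) nor incommensurability in Theorem \ref{overlap} can be omitted:

\begin{thm}\label{equal}
For every $s\in(0,1)$ there is a system of maps $x\mapsto\rho x+b_i$ in $\rr$, with a common ratio $\rho>0$, which fails OSC, whose critical set is one point, and whose attractor has Hausdorff and similarity dimension $s$.
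\end{thm}

A finite critical set forces $s\le1$. We do not know whether OSC can fail for a system with a finite critical set and $s=1$ exactly; by our results such a system would be commensurable and not PCF.

The main step towards Theorem \ref{overlap} is the next statement.

\begin{thm}\label{proj}
Let $\mu$ be the self-similar measure with equal weights for a system of maps $z\mapsto\rho z+a_i$ of $\rr^2$, $i=1,\dots,N$, $0<\rho<1$, whose attractor has pairwise disjoint pieces. If $\log N/\log(1/\rho)>1$, then for almost every $\la\in\rr$ the image of $\mu$ under $(x,y)\mapsto x-\la y$ has a H\"older continuous density.
\end{thm}

Densities in $L^q$ were obtained in \cite{SS,Sh}, but they give no interior points. Intervals in projections of self-similar sets and in sums of Cantor sets were obtained by Moreira and Yoccoz \cite{MY} and by Takahashi \cite{T1,T2} after a perturbation of the sets. We have to work with the given set, and we do so by combining Shmerkin's Frostman bound \cite{Sh} with Bourgain's projection theorem \cite{Bo,He}.

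\subsection{Some preliminaries.}

Let $\eS=\{S_1,\dots,S_m\}$ be a system of contraction similarities in $\rr$ with slopes $r_i$, $0<|r_i|<1$. We always assume that its attractor $K$ has more than one point. For a word $u=u_1\dots u_n$ in the alphabet $I=\{1,\dots,m\}$ put $S_u=S_{u_1}\cdots S_{u_n}$, $r_u=r_{u_1}\cdots r_{u_n}$ and $K_u=S_u(K)$. The address map is $\pi:I^\infty\to K$ and the shift is $\sigma$. The {\em similarity dimension} $s$ solves $\sum|r_i|^s=1$. The system is {\em commensurable} if all the numbers $\log|r_i|/\log|r_j|$ are rational.

The system is {\em post-critically finite} if the set $\bigcup_{n\ge1}\sigma^n\pi^{-1}(\eC)$ is finite. In that case $\eC$ is finite and all addresses of its points are eventually periodic. OSC means that for some non-empty open set $O$ the sets $S_i(O)$ are disjoint subsets of $O$; then $K\subset\overline O$.

Let $\eN=\{S_u^{-1}S_v:u_1\ne v_1\}$ be the set of {\em neighbor maps}, and $\overline\eN$ its closure in the affine group. By the theorems of Bandt--Graf \cite{BG} and Schief \cite{Sc},
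\begin{equation}\label{bg}
\text{OSC}\iff H^s(K)>0\iff \Id\notin\overline\eN .
\end{equation}
The {\em weak separation property} (WSP) means that $\Id$ is not in the closure of $\eN\setminus\{\Id\}$. For $g\in\eN$ the set $K\cap g(K)$ is similar to a subset of $\eC$. Hence for finite $\eC$ we have $\Id\notin\eN$, and WSP is equivalent to OSC.

We write $|A|$ for Lebesgue measure and $N_\da(A)$ for the least number of $\da$-balls covering $A$. The symbols $\lesssim$ and $\asymp$ hide constant factors.

\subsection{The construction.}

Fix $s\in(0,1/2]$. For small $q>0$ define $r=r(q)$ and $p=p(q)$ by
$$p=r^{\sqrt2},\qquad p^s+q^s+r^s=1 .$$
As $q\to0$, $r$ tends to some $r_0\in(0,1)$ with $r_0+r_0^{\sqrt2}<1$, and $r'(q)=O(q^{s-1})$. We consider only $q$ so small that $q<r/2$ and $p<h:=1-r$. Let $\eS(q)$ consist of the maps
$$S_1(x)=px,\qquad S_2(x)=h+q(1-x),\qquad S_3(x)=h+rx ,$$
and let $K(q)$ and $\pi_q$ be its attractor and address map. The system is incommensurable, its similarity dimension is $s$, and $\{0,1\}\subset K(q)\subset[0,1]$. The piece $K_1$ misses the other two, while $K_2\cap K_3$ contains $h=S_2(1)=S_3(0)$.

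\begin{lem}\label{noosc}
The system $\eS(q)$ fails OSC.
\end{lem}
\pf We have
\begin{equation}\label{two}
S_2S_3^n(x)=h+qr^n(1-x),\qquad S_3S_1^m(x)=h+rp^mx .
\end{equation}
So $\eN$ contains the maps $x\mapsto\la(1-x)$ with $\la=qr^{n-1-\sqrt2m}$, and these $\la$ are dense in $(0,\infty)$. An open set $O$ as in OSC would contain a point $x\in(0,1)$, because $h\in\overline O$. Choosing $\la$ close to $x/(1-x)$ we get $g\in\eN$ with $g(x)\in O\cap g(O)$, which is impossible. \vse

A point of $K_2\cap K_3$ other than $h$ has addresses $31^m\al$ and $23^n\beta$ with $\al_1\ne1$, $\beta_1\ne3$. For such $\al,\beta$ we have $\pi_q(\al)\in[h,1]$ and $1-\pi_q(\beta)\in[r/2,1]$. By (\ref{two}), the point gives a zero of
$$G(q,\al,\beta)=\log q+b\log r(q)+\log(1-\pi_q(\beta))-\log\pi_q(\al),\qquad b=n-1-\sqrt2\,m .$$

\begin{lem}\label{trans}
Let $J=[q_0,2q_0]$, where $q_0$ is small enough in terms of $s$. For any $m,n\ge0$, either $G$ has no zeros with $q\in J$, or $\partial_qG>0$ for all $q\in J$, $\al_1\ne1$, $\beta_1\ne3$.
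\end{lem}
\pf If there is a zero, then $b=O(|\log q_0|)$. The coefficients of the maps have derivatives $O(q_0^{s-1})$, and the ratios stay away from $1$. Differentiating the series for $\pi_q$ term by term, we see that $\partial_q\pi_q(\al)$ is continuous in $(q,\al)$ and is $O(q_0^{s-1})$. Hence $\partial_qG\ge(2q_0)^{-1}-O(q_0^{s-1}|\log q_0|)$, with constants depending only on $s$. \vse

\subsection{The pieces of almost every $K(q)$ meet in one point.}

The first lemma is a variant of results of Ero\u glu \cite{Er}; we include a direct proof.

\begin{lem}\label{null}
If $\eS$ is incommensurable and $s\le1/2$, then $|K-\la K|=0$ for every $\la\ne0$.
\end{lem}
\pf The function $f(\la)=|\la|^{-1/2}|K-\la K|$ is upper semicontinuous on $\rr\setminus\{0\}$. Let $U$ and $V$ be finite sets of words, each of which partitions $I^\infty$ into cylinders. Since $K-\la K=\bigcup(K_u-\la K_v)$,
\begin{equation}\label{sub}
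f(\la)\le\sum_{u\in U,\,v\in V}|r_ur_v|^{1/2}f(\la r_v/r_u),
\end{equation}
and the coefficients add up to at most $1$. For any $\la$ we can choose $U,V$ so that all $|\la r_v/r_u|$ lie in a fixed compact subset of $(0,\infty)$. So $f$ attains its maximum $M$.

Suppose $M>0$. By (\ref{sub}) the closed set $\{f=M\}$ is invariant under multiplication by all $r_i^{\pm1}$. By incommensurability it contains $1$ or $-1$. But
$$K_{12}-K_{12}=K_{21}-K_{21},\qquad K_{12}+K_{21}=K_{21}+K_{12}.$$
Thus for $\la=\pm1$ and $U=V=I^2$ one term may be dropped from (\ref{sub}), and $f(\pm1)<M$. \vse

\begin{thm}\label{ae}
For almost every $q\in J$ the system $\eS(q)$ satisfies $K_2\cap K_3=\{h\}$.
\end{thm}
\pf Fix $m,n$ for which $G$ has zeros. Then $\partial_qG\asymp1$ by Lemma \ref{trans} and compactness; constants may now depend on $J,m,n$. For words $u,v$ with $u_1\ne1$, $v_1\ne3$, let $Z(u,v)$ be the compact set of $q\in J$ such that $G(q,u\al,v\beta)=0$ for some $\al,\beta\in I^\infty$. It suffices to prove that $|Z(i,j)|=0$ for letters $i\ne1$, $j\ne3$. Since $\partial_qG\asymp1$,
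\begin{equation}\label{diam}
{\rm diam}\,Z(u,v)\lesssim|r_u(q)|+|r_v(q)|\qquad\text{for every }q\in Z(u,v).
\end{equation}

We build a weighted tree of pairs with non-empty $Z(u,v)$. Its root is $(i,j)$, with weight $1$. At a node $(u,v)$ of weight $w(u,v)$ choose $q(u,v)\in Z(u,v)$. To get the children, append a letter $k$ to that word whose ratio at $q(u,v)$ is larger in absolute value (to $u$ in case of a tie), and multiply the weight by $|r_k(q(u,v))|^{1/2}$. Children with empty $Z$ are discarded. At each depth the sets $Z(u,v)$ cover $Z(i,j)$. Since $s\le1/2$, the weights at each depth add up to at most $1$.

A word is extended only if its length is at most a constant times that of the other word. So at depth $l$ both lengths are $\gtrsim l$, and (\ref{diam}) gives ${\rm diam}\,Z(u,v)\lesssim\theta^l$ for some $\theta<1$. Let $q\in Z(u,v)$. The parameter chosen at the ancestor of depth $l$ is within $O(\theta^l)$ of $q$. Replacing it by $q$ changes the logarithms of the ratios used at that ancestor by $O((l+1)\theta^l)$. These errors are summable, and the larger ratio is always the one reduced. Therefore
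\begin{equation}\label{bal}
|r_u(q)|\asymp|r_v(q)|\asymp w(u,v)\qquad(q\in Z(u,v)).
\end{equation}

It remains to show that $|Z(u,v)|/w(u,v)\to0$ uniformly as the depth grows. Take any sequence of nodes $(u^l,v^l)$ whose depths tend to infinity, with weights $w_l$ and chosen parameters $q_l$. Let $q\in Z(u^l,v^l)$ and $G(q,u^l\al,v^l\beta)=0$. We have $|q-q_l|\lesssim w_l$, and $\partial_qG$ is uniformly continuous. Hence
$$0=G(q_l,u^l\al,v^l\beta)+D_l(q-q_l)+o(w_l),$$
where $D_l\asymp1$ does not depend on $q,\al,\beta$, and the error is uniform. Linearizing the last two logarithms in $G$ and using (\ref{bal}), we obtain
$$q=c_l+e_l\big(\pi_{q_l}(\al)-\la_l\pi_{q_l}(\beta)+o(1)\big),\qquad |e_l|\asymp w_l,\quad|\la_l|\asymp1,$$
with $c_l,e_l,\la_l$ depending only on $l$. Along a subsequence $q_l\to q_*$ and $\la_l\to\la_*\ne0$. Then $(Z(u^l,v^l)-c_l)/e_l$ lies in the $o(1)$-neighborhood of the compact set $K(q_*)-\la_*K(q_*)$, which is null by Lemma \ref{null}. So $|Z(u^l,v^l)|=o(w_l)$ along this subsequence, as required. \vse

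\subsection{A construction with equal ratios.}

In this section we fix $s\in(0,1)$ and construct the system of Theorem \ref{equal}. Put $\rho=(N+7)^{-1/s}$, with $N$ so large that $N\rho$ is less than a small absolute constant. All $O$-constants in this section are absolute. Let
$$A=\{1,\dots,N\},\qquad P=\{6N,18N,54N,162N\},\qquad E=P-A,\qquad L=1000N .$$
Every element of $E$ has a unique representation $p-a$ with $p\in P$, $a\in A$. The set $E$ is at distance at least $N$ from $A-A$, $A-P$ and $P-P$. Moreover, $\#(E-E)=13(2N-1)$.

The parameter is a pair of sequences $\om=(\om_k)_{k\ge0}$, $\xi=(\xi_k)_{k\ge0}$ in $E$. Put
$$y(\om)=\sum_{k\ge0}\rho^k\om_k,\qquad t=\rho\,y(\om),\qquad\eta=y(\xi),\qquad D=A\cup P\cup\{L,\,L+t,\,L+\eta\}.$$
The system $\{S_d(x)=\rho x+d:d\in D\}$ has $N+7$ maps, so its similarity dimension is $s$.

\begin{lem}\label{baire}
For a residual set of pairs $(\om,\xi)$ this system fails OSC and its critical set is one point.
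\end{lem}
\pf The pieces have diameter $O(N\rho)$, so only $K_L$ and $K_{L+t}$ can meet. Their common points correspond to solutions of
$$\sum_{k\ge0}\rho^k(d_k-d'_k)=y(\om),\qquad d_k,d_k'\in D .$$
Writing $\om_k=p_k-a_k$, we get one solution $(d_k,d_k')=(p_k,a_k)$. Suppose another solution first differs from it at index $n$. Then $d_n-d_n'=\om_n+O(N\rho)$. By the choice of $D$, this forces $(d_n,d_n')=(L+\eta,L+\epsilon t)$ with $\epsilon\in\{0,1\}$. Consequently
\begin{equation}\label{branch}
y(\sigma^n\om)-\eta+\epsilon t=\sum_{k\ge1}\rho^k(d_{n+k}-d'_{n+k}).
\end{equation}
Let $B_n$ be the closed set of parameters for which (\ref{branch}) holds with some $\epsilon$ and some digits. We show that $B_n$ is nowhere dense.

Suppose $B_n$ contains a cylinder given by prescribing $\xi_k$ for $k<l$ and $\om_k$ for $k<n+l$. For every $(f_l,\dots,f_{l+j-1})\in(E-E)^j$ choose a parameter in this cylinder as follows. For $l\le k<l+j$ let $\om_{n+k}-\xi_k=f_k$, using one fixed representation of each element of $E-E$. Let all later entries equal a fixed element of $E$. For each such parameter, record $\epsilon$ and the differences $d_{n+k}-d'_{n+k}$, $1\le k<l+j$, in (\ref{branch}), viewed as affine functions of the symbols $t,\eta$.

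There are at most $(2N-1)+14N+49<\#(E-E)$ such affine functions. So for large $j$ two distinct sequences $(f_k)$ have the same record. Let $i<l+j$ be the first index where they differ. Between the two parameters, $\eta$ changes by $O(N\rho^i)$ and $t$ by $O(N\rho^{i+1})$. Thus the right side of (\ref{branch}) changes by $O(N\rho^{i+1})$, while the left side changes by at least $\rho^i-O(N\rho^{i+1})$. This contradicts the smallness of $N\rho$.

By Baire's theorem, a residual set of parameters avoids all $B_n$ and has $\om$ containing every finite word over $E$. For such a parameter the critical set is one point, and $\inf_n|\eta-y(\sigma^n\om)|=0$. For the words
$$u=(L,p_0,\dots,p_{n-1},L+\eta),\qquad v=(L+t,a_0,\dots,a_{n-1},L)$$
the neighbor map $S_v^{-1}S_u$ is the translation by $(\eta-y(\sigma^n\om))/\rho$. So OSC fails by (\ref{bg}). \vse

\subsection{Frostman and discretized projection theorems}

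The proof of Theorem \ref{proj} uses two published results. The first is due to Shmerkin \cite[Theorem 6.2 and Lemma 1.7]{Sh}.

\begin{thm}\label{shm}
Let $\nu$ be the self-similar measure with equal weights for maps $S_i(x)=\rho x+b_i$ of $\rr$, $i=1,\dots,N$, and let $d=\log N/\log(1/\rho)$. Suppose that for some $c>0$ and infinitely many $n$, the points $S_u(0)$ for different words $u$ of length $n$ are at least $c^n$ apart. Then for every $\beta>0$ there is $C_\beta$ such that $\nu(B(z,R))\le C_\beta R^{\min\{d,1\}-\beta}$ for all $z\in\rr$ and $0<R\le1$.
\end{thm}

The second is Bourgain's projection theorem \cite{Bo}, in the form given by He \cite[Theorem 1]{He}. We state the planar case and parametrize directions by slopes.

\begin{thm}\label{bour}
For $\al\in(0,2)$ and $\kappa>0$ there is $\ep_0>0$ such that the following holds for all small $\da$. Let $B$ be a $\da$-separated subset of the unit disc and $\nu$ a probability measure on $[-1,1]$. Suppose that
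$$\#B\ge\da^{-\al+\ep_0},\qquad\#(B\cap Q)\le\da^{-\ep_0}R^\kappa\,\#B,\qquad\nu(T)\le\da^{-\ep_0}R^\kappa$$
for all $R\ge\da$, all discs $Q$ of radius $R$ and all intervals $T$ of length $R$. Then, for all $y$ outside a set of $\nu$-measure at most $\da^{\ep_0}$, every $B'\subset B$ with $\#B'\ge\da^{\ep_0}\#B$ satisfies
$$N_\da\big(\{\zeta+\tau y:(\tau,\zeta)\in B'\}\big)\ge\da^{-\al/2-\ep_0}.$$
\end{thm}

The statement remains true if $\ep_0$ is decreased.

\subsection{Applying the projection theorem}

Let $\mu$ be as in Theorem \ref{proj}, with support $X$. After a change of origin and scale, $a_1=0$ and $X$ lies in the unit disc. Put
$$d=\frac{\log N}{\log(1/\rho)},\qquad\ga=d-1>0,\qquad P_\la(x,y)=x-\la y,\qquad\mu_\la=P_\la\mu .$$
The letters $\da,\Da$ denote numbers of the form $\rho^n$, $n\ge0$. A word $w$ has {\em level} $\Da$ if $\rho^{|w|}=\Da$. Its map is $z\mapsto\Da z+a_w$, where $a_w=(x_w,y_w)\in X$, and its weight is $\Da^d$. The points $a_w$ of level $\Da$ are $\gtrsim\Da$ apart.

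For distinct words $w,w'$ of length $n$ and for $c<\rho$, the set of $\la$ in a given bounded interval with $|P_\la(a_w-a_{w'})|<c^n$ has measure $O((c/\rho)^n)$. Taking $c<\rho/N^2$ and using the Borel--Cantelli lemma, we see that Theorem \ref{shm} applies to $\mu_\la$ for almost every $\la$. This remark does not use $d>1$.

Fix a smooth probability density $\varphi$ supported in $[-1,1]$, let $\varphi_\da(z)=\da^{-1}\varphi(z/\da)$, and put
$$W_\da(\la,z)=\big((\varphi_{\rho\da}-\varphi_\da)*\mu_\la\big)(z).$$
For bounded $\la$ these functions of $z$ are supported in a fixed interval. Self-similarity gives
\begin{equation}\label{ss}
W_{\Da\da}(\la,z)=\Da^\ga\sum_{w\text{ of level }\Da}W_\da\Big(\la,\frac{z-P_\la a_w}{\Da}\Big).
\end{equation}
Call $e\in(0,1)$ {\em admissible} if there is $p\ge1$ such that, for almost every $\la$,
\begin{equation}\label{adm}
\int|W_\da(\la,z)|^p\,dz\le C(\la)\,\da^{1-e}\qquad\text{for all }\da .
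\end{equation}

Admissible numbers exist. For $1<t<d$ the measure $\mu$ has finite $t$-energy, that is, $\int|\widehat\mu(\xi)|^2|\xi|^{t-2}d\xi<\infty$. Polar coordinates give $\int|\widehat{\mu_\la}(\xi)|^2|\xi|^{t-1}d\xi<\infty$ for almost every $\la$. Since $|\widehat{\varphi_\rho}(\xi)-\widehat\varphi(\xi)|^2\lesssim|\xi|^{t-1}$, Plancherel's theorem gives (\ref{adm}) with $p=2$ and $e=2-t$.

Given an admissible $e$ and its exponent $p$, call a bounded measurable set $\Lambda\subset\rr$ {\em good} if $C(\la)$ in (\ref{adm}), and for each $\beta>0$ the constant $C_\beta$ of Theorem \ref{shm} for $\mu_\la$, can be chosen independently of $\la\in\Lambda$. Countably many good sets cover almost all of $\rr$. With a good set fixed, we write $F\lessapprox F'$ if $F\le C(\beta)\da^{-\beta}F'$ for every $\beta>0$.

\begin{lem}\label{local}
The following estimates hold uniformly for $\la$ in a good set.\\
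{\bf (a)} Let $C$ be a constant, $\Da\ge\rho\da$, $z\in\rr$, and let $T$ be an interval with $|T|\ge\Da$. The number of words $w$ of level $\Da$ with $|z-P_\la a_w|\le C\Da$ and $y_w\in T$ is $\lessapprox(|T|/\Da)^\ga$.\\
{\bf (b)} $|W_\da(\la,z)|\lessapprox1$. If $|\la'-\la|+|z'-z|=\theta\da$ with $\theta\le1$, then $|W_\da(\la',z')-W_\da(\la,z)|\lessapprox\theta$.\\
{\bf (c)} Let $\eta>0$ and $E=\{z:|W_\da(\la,z)|>\da^\eta\}$. For every interval $T$ with $|T|\ge\da$,
$$N_\da(E\cap T)\lessapprox\da^{-(p+2)\eta}(|T|/\da)^e .$$
\end{lem}
\pf (a) Without the condition on $y_w$, the number of words is at most $\Da^{-d}\mu_\la(B(z,C'\Da))\lessapprox\Da^{-\ga}$. This settles the case $|T|\ge1$. Otherwise choose a level $R\asymp|T|$ with $R\ge\Da$. The points $a_w$ lie in a disc of radius $O(R)$, so the words have $O(1)$ different prefixes of level $R$. For each prefix, apply the first bound to the suffixes, which have level $\Da/R$.

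(b) The kernel $\varphi_{\rho\da}-\varphi_\da$ is $O(\da^{-1})$ and its derivative is $O(\da^{-2})$. Only the points of $X$ with $P_\la$-image in $B(z,2\da)$ contribute, and their mass is $\lessapprox\da$.

(c) We may assume $|T|\le1$. Choose a level $\Da\asymp|T|$ with $\Da\ge\da$, and expand $W_\da=W_{\Da(\da/\Da)}$ by (\ref{ss}). By (a), only $\lessapprox\Da^{-\ga}$ terms are non-zero on the tripled interval $3T$. Minkowski's inequality and (\ref{adm}) give
$$\int_{3T}|W_\da(\la,z)|^p\,dz\lessapprox\Da(\da/\Da)^{1-e}\asymp\da(|T|/\da)^e .$$
By (b), for small $\da$ we have $|W_\da|\ge\da^\eta/2$ on the $\da^{1+2\eta}$-neighborhood of $E$. So the integral is $\gtrsim N_\da(E\cap T)\,\da^{1+2\eta+p\eta}$. \vse

\begin{lem}\label{boot}
The infimum $e_*$ of the admissible numbers is $0$.
\end{lem}
\pf Suppose $e_*>0$. Take $\ep_0<e_*$ from Theorem \ref{bour} for $\al=2e_*$ and $\kappa=\min\{e_*,\ga\}$. Fix an admissible $e<e_*+\ep_0/8$, its exponent $p$, and a good set $\Lambda$. Let $\ep>0$ be small in terms of $p,\ga,\ep_0$ only. Constants in $O(\ep)$ depend only on $p$ and $\ga$.

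For large $n$ put $\da=\rho^{\lfloor n/2\rfloor}$ and $\Da=\rho^{\lceil n/2\rceil}$. We estimate the area of
$$Y=\{(\la,z):\la\in\Lambda,\ |W_{\Da\da}(\la,z)|>\da^\ep\}.$$
Cover $Y$ by $O(\da^{-2-3\ep})$ rectangles $|\la-\la_0|\le\da^{1+3\ep}$, $|z-z_0|\le\Da/2$ with $\la_0\in\Lambda$. In one rectangle use the coordinates
$$\tau=(\la-\la_0)/\Da,\qquad\zeta=(z-z_0)/\Da .$$
Let $B$ be a maximal $\da$-separated subset of the part of $Y$ in this rectangle, in these coordinates. It lies in the unit disc. We claim that
\begin{equation}\label{claim}
\#B<\da^{-2e_*+\ep_0/2}.
\end{equation}
Assume that this is false.

{\em Step 1: many projections of each point of $B$ fall in one small set.} Let $\Omega$ be the set of words of level $\Da$ with $|z_0-P_{\la_0}a_w|\le C\Da$, where $C$ is so large that all other terms of (\ref{ss}) vanish on the rectangle. The argument of the term with index $w$ is
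$$L_w(\tau,\zeta)=\frac{z_0-P_{\la_0}a_w}{\Da}+\zeta+\tau y_w .$$
Let $E=\{t:|W_\da(\la_0,t)|>\da^{2\ep}\}$. By Lemma \ref{local}(b), throughout the rectangle we have $|W_\da(\la,t)|\le2\da^{2\ep}$ for $t\notin E$, and $|W_\da(\la,t)|\lessapprox1$ for all $t$. Also $\#\Omega\lessapprox\Da^{-\ga}$ by Lemma \ref{local}(a). Hence, by (\ref{ss}), each $b\in B$ has $L_w(b)\in E$ for at least $\da^{2\ep}\Da^{-\ga}$ words $w\in\Omega$. In particular $\#\Omega\ge\da^{2\ep}\Da^{-\ga}$. Using Lemma \ref{local}(a) again, we see that the uniform probability measure $\nu$ on $\Omega$ satisfies
\begin{equation}\label{nu}
\nu\{w:L_w(b)\in E\}\ge\da^{3\ep}\quad(b\in B),\qquad\nu\{w:y_w\in T\}\le\da^{-3\ep}|T|^\ga\quad(|T|\ge\da).
\end{equation}

{\em Step 2: $B$ is not concentrated.} Put $\ell=\da^{7\ep/\ga}$. By (\ref{nu}), for each $b\in B$ the pairs $(w,w')$ with
$$L_w(b)\in E,\qquad L_{w'}(b)\in E,\qquad|y_w-y_{w'}|\ge\ell$$
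have $\nu\times\nu$-measure at least $\da^{6\ep}/2$. If $|y_w-y_{w'}|\ge\ell$, then confining each of $L_w(b)$ and $L_{w'}(b)$ to an interval of length $2\da$ leaves $O(\ell^{-2})$ points $b\in B$. Let $Q$ be a disc of radius $R\in[\da,1]$. Apply Lemma \ref{local}(c) to the intervals $L_w(Q)$, $L_{w'}(Q)$, and average over the pairs. We get
$$\#(B\cap Q)\le\da^{-O(\ep)}(R/\da)^{2e}\le\da^{-O(\ep)-3\ep_0/4}R^\kappa\,\#B\le\da^{-\ep_0}R^\kappa\,\#B .$$
The middle inequality uses $e<e_*+\ep_0/8$ and the failure of (\ref{claim}).

{\em Step 3: the contradiction.} By Step 2 and (\ref{nu}), Theorem \ref{bour} applies to $B$ and the distribution of $y_w$. By (\ref{nu}) and averaging, the words $w$ with
$$\#\{b\in B:L_w(b)\in E\}\ge\tfrac12\da^{3\ep}\#B$$
have $\nu$-measure at least $\da^{3\ep}/2>\da^{\ep_0}$. For one of them $y_w$ is not exceptional, so $N_\da(E)\ge\da^{-e_*-\ep_0}$. But Lemma \ref{local}(c) gives $N_\da(E)\le\da^{-e-O(\ep)}$. This contradiction proves (\ref{claim}).

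Each rectangle therefore contains a part of $Y$ of area $\lesssim\Da^2\da^2\,\da^{-2e_*+\ep_0/2}$, and
$$|Y|\lesssim\da^{2-2e_*+\ep_0/2-3\ep}.$$
Put $p'=2/\ep$. Since $|W_{\Da\da}|\lessapprox1$ for $\la\in\Lambda$ and $\Da\da=\rho^n\asymp\da^2$,
$$\int_\Lambda\int|W_{\rho^n}(\la,z)|^{p'}dz\,d\la\lessapprox\da^2+|Y| .$$
For small $\ep$ the left side is thus $\lesssim\rho^{n(1-e_*+3\ep_0/16)}$. Divide by $\rho^{n(1-e_*+\ep_0/8)}$ and sum over $n$. The sum is finite, so (\ref{adm}) holds for almost every $\la\in\Lambda$, with $p'$ and $e_*-\ep_0/8$ in place of $p$ and $e$. As $p'$ does not depend on $\Lambda$, the number $e_*-\ep_0/8$ is admissible, contrary to the definition of $e_*$. \vse

\noindent{\bf Proof of Theorem \ref{proj}:} We use the familiar device of splitting off every $k$-th digit (cf.\ \cite{SS}). The measure $\mu$ is the law of $\sum_{j\ge0}\rho^ja_{i_j}$ with independent uniform indices $i_j$. Choose $k$ with $d(k-1)/k>1$. Write $\mu=\mu'*\mu''$, where $\mu''$ comes from the terms with $k\mid j$ and $\mu'$ from the rest. Since $a_1=0$, both are equal-weight measures of subsystems of the $k$-th iterate. They have ratio $\rho^k$, disjoint pieces, and dimensions $d(k-1)/k$ and $d/k$.

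Put $\kappa=d/(2k)$. For almost every $\la$, Theorem \ref{shm} gives $\mu''_\la(B(z,R))\lesssim R^\kappa$. Let $W'_\da$ be the functions associated with $\mu'$ and the ratio $\rho^k$. By Lemma \ref{boot}, $\mu'$ has an admissible number $e<\kappa/2$, with some exponent $p$. Choose $\eta>0$ with $(p+2)\eta<\kappa/4$. By Lemma \ref{local}(b),(c), for almost every $\la$, all $z$ and all $\da=\rho^{kn}$,
$$\big|(\varphi_{\rho^k\da}-\varphi_\da)*\mu_\la(z)\big|\le\int|W'_\da(\la,z-t)|\,d\mu''_\la(t)\lessapprox\da^\eta+\da^{\kappa-e-(p+2)\eta}\lesssim\da^\eta .$$
So the functions $\varphi_\da*\mu_\la$ converge uniformly, with error $O(\da^{\eta/2})$. Their derivatives are $O(\da^{-2})$. Hence the limit, which is the density of $\mu_\la$, is H\"older continuous. \vse

\subsection{The size of the overlap.}

A continuous density for one slope yields large slices for an open set of lines. The mechanism is a recurrent compact set in the sense of \cite{MY}.

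\begin{lem}\label{stable}
Let $X$ be the attractor in Theorem \ref{proj}, of dimension $d>1$, and let $\ga'<d-1$. There is a non-empty open set of pairs $(\la,z)$ with $\la>0$ for which $\dim_H(X\cap P_\la^{-1}(z))\ge\ga'$.
\end{lem}
\pf We keep the notation of the previous section. Choose $\la_0>0$ for which $\mu_{\la_0}$ has a continuous density $f$, and put $R=1+\la_0$, so that $P_{\la_0}X\subset[-R,R]$. For every $z$,
$$f(z)=\Da^\ga\sum_{w\text{ of level }\Da}f\Big(\frac{z-P_{\la_0}a_w}{\Da}\Big).$$
Fix $0<c<\min\{\max f,\,1/(32R)\}$. The compact set $V=\{f\ge c\}$ has interior points. If $\Da$ is small, then for every $z\in V$ the number of non-zero terms is at most
$$\Da^{-d}\mu_{\la_0}([z-2R\Da,z+2R\Da])\le8Rf(z)\Da^{-\ga}.$$
So the terms in which the value of $f$ is at most $2c$ contribute at most $f(z)/2$. Hence the value exceeds $2c$ in at least $M=\lceil c\Da^{-\ga}/(2\max f)\rceil$ terms. Fix $\Da$ so small that $\log M/\log(1/\Da)\ge\ga'$.

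By uniform continuity of $f$, for all $\la$ close to $\la_0$ and all $z\in V$ there are $M$ words $w$ of level $\Da$ with $(z-P_\la a_w)/\Da\in V$. Iterating, we obtain an $M$-ary tree of pieces of $X$, with sizes $\asymp\Da^j$ and separation $\gtrsim\Da^j$ in generation $j$. Its limit set lies on the line $P_\la=z$, because $V$ is bounded. By the mass distribution principle this set has dimension at least $\log M/\log(1/\Da)$. \vse

The next lemma builds translations from neighbor maps close to the identity, an idea used for the Assouad dimension in \cite{FHOR}.

\begin{lem}\label{dense}
Let $\eS$ be incommensurable and $\Id\in\overline\eN\setminus\eN$. Then $\overline\eN$ contains all increasing affine maps of $\rr$.
\end{lem}
\pf Both $\eN$ and $\overline\eN$ are invariant under inversion and under the operations $g\mapsto S_u^{-1}gS_v$. Let $g_k\in\eN$, $g_k\to\Id$. The maps $S_i$ have at least two different fixed points, and $g_k\ne\Id$. So, along a subsequence, all $g_k$ move the fixed point $x$ of some map $S=S_i^2$. Let $\theta=r_i^2$.

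The map $S^{-j}g_kS^j$ has the same slope as $g_k$ and moves $x$ by $\theta^{-j}(g_k(x)-x)$. Choosing $j=j(k)$ suitably and passing to a limit, we find for every $\ep>0$ a number $t\in[\theta\ep,\ep]$ such that both translations $T_{\pm t}$ belong to $\overline\eN$.

If $g=S_u^{-1}S_v\in\eN$, then $S_u^{-1}T_{\pm t}S_v=g\pm t/r_u\in\overline\eN$. So for every $g\in\eN$ and every $\ep>0$ there is $t\in[\theta\ep,\ep]$ with $g\pm t\in\overline\eN$. By compactness the same holds for $g\in\overline\eN$. For such $g$, every point of the closed set $\{t:g+t\in\overline\eN\}$ is a limit of its points from both sides. Therefore this set is $\rr$.

Finally, $\Id\in\overline\eN$ implies $S_u^{-1}S_v\in\overline\eN$ for all words $u,v$. By incommensurability, the positive slopes $r_v/r_u$ are dense in $(0,\infty)$. \vse

\noindent{\bf Proof of Theorem \ref{overlap}:} If $\Id\in\eN$, then $\eC$ contains a similar copy of $K$ and we are done. So by (\ref{bg}) we may assume that Lemma \ref{dense} applies. We may also assume that $\dim_HK>1/2$. Let $1/2<t<t'<\dim_HK$.

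Following \cite{PS}, we pass to a homogeneous subsystem. For small $\da$ the set $K$ contains at least $\da^{-t'}$ points that are $3\da$-separated. They lie in pairwise disjoint pieces $K_u$ of diameter $\asymp\da$. The slopes $r_u$ take $O(|\log\da|^m)$ values. Keep the words with the most frequent slope, and take the second iterate to make the slope positive. For small $\da$ we get a system with a common positive ratio and disjoint pieces, whose attractor $K'\subset K$ has dimension greater than $t$.

Lemma \ref{stable} for $X=K'\times K'$ gives a non-empty open set of increasing maps $g(y)=\la y+z$ with $\dim_H(K'\cap g(K'))\ge2t-1$. By Lemma \ref{dense} one of them is a neighbor map. Hence $\dim_H\eC\ge2t-1$. Now let $t\to\dim_HK$. \vse

The commensurable PCF case is essentially the theorem of Deng and Lau \cite{DL}. We give a short proof, which allows slopes of arbitrary signs.

\begin{lem}\label{comm}
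A commensurable PCF system in $\rr$ satisfies OSC.
\end{lem}
\pf Otherwise there are distinct $g_k\in\eN$ with $g_k\to\Id$. Write $g_k=S_{u^k}^{-1}S_{v^k}$, where the first letters differ and the total length is least possible. Both lengths tend to infinity. Along a subsequence, $u^k$ and $v^k$ converge to two addresses of one point $h\in\eC$. By PCF these have the form $uaa\dots$ and $vbb\dots$, with non-empty words $u,v,a,b$. Replacing $a,b$ by powers, we may assume $r_a=r_b$.

Then $S_uS_aS_u^{-1}=S_vS_bS_v^{-1}$, since both maps fix $h$ and have the same slope. For large $k$ we have $u^k=uau'$ and $v^k=vbv'$. Hence $g_k=S_{uu'}^{-1}S_{vv'}$, which contradicts minimality. \vse

\subsection{Dimension calculation.}

\begin{lem}\label{dim}
If $\eC$ is finite, then $\dim_HK=s$.
\end{lem}
\pf Only the lower bound needs proof. Fix words $a,b$ with $K_a\cap K_b=\varnothing$, and let $u\in I^n$. If $x\in K$ and $S_u(x)\in K_{u'}$ for another $u'\in I^n$, then $S_{u_j\dots u_n}(x)\in\eC$ for some $j$. There are at most $n\,\#\eC$ such points $x$. Let $l$ be least with $2^l>n\,\#\eC$. The $2^l$ pieces $K_v$, $v\in\{a,b\}^l$, are disjoint, so one of them, $K_{v(u)}$, contains none of these points.

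The system $\{S_{uv(u)}:u\in I^n\}$ has disjoint pieces. For $t<s$ and large $n$,
$$\sum_{u\in I^n}|r_{uv(u)}|^t\ge n^{-O(1)}\Big(\sum_i|r_i|^t\Big)^n>1 .$$
So its attractor, which is a subset of $K$, has dimension greater than $t$. \vse

\noindent{\bf Proof of Theorems \ref{main} and \ref{equal}:} Theorem \ref{equal} follows from Lemmas \ref{baire} and \ref{dim}.

For Theorem \ref{main}(i), take $q$ as in Theorem \ref{ae}. The points $0$ and $1$ have unique addresses, so the only critical point $h$ has exactly the two addresses $2333\dots$ and $3111\dots$. Thus $\eS(q)$ is PCF. By Lemma \ref{noosc} it fails OSC, and hence also WSP. Lemma \ref{dim} gives $\dim_HK=s<1$, so $K$ is totally disconnected, and (\ref{bg}) gives $H^s(K)=0$.

For (ii), let $\eS$ be a PCF system without OSC. It is incommensurable by Lemma \ref{comm}. Since $\eC$ is finite, Theorem \ref{overlap} and Lemma \ref{dim} give $0\ge2s-1$. If $\eS$ had two maps, then $|r_1|+|r_2|<1$. The two images of the convex hull of $K$ would contain its opposite endpoints and would therefore be disjoint. Then OSC would hold, a contradiction. \vse

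\begin{thebibliography}{99}

\bibitem{BG} C.~Bandt, S.~Graf, Self-similar sets 7. A characterization of self-similar fractals with positive Hausdorff measure, Proc. Amer. Math. Soc. 114 (1992), 995--1001.

\bibitem{BR} C.~Bandt, H.~Rao, Topology and separation of self-similar fractals in the plane, Nonlinearity 20 (2007), 1463--1474.

\bibitem{Bo} J.~Bourgain, The discretized sum-product and projection theorems, J. Anal. Math. 112 (2010), 193--236.

\bibitem{DL} Q.-R.~Deng, K.-S.~Lau, Open set condition and post-critically finite self-similar sets, Nonlinearity 21 (2008), 1227--1232.

\bibitem{Er} K.~I.~Ero\u glu, On the arithmetic sums of Cantor sets, Nonlinearity 20 (2007), 1145--1161.

\bibitem{FHOR} J.~M.~Fraser, A.~M.~Henderson, E.~J.~Olson, J.~C.~Robinson, On the Assouad dimension of self-similar sets with overlaps, Adv. Math. 273 (2015), 188--214.

\bibitem{He} W.~He, Orthogonal projections of discretized sets, J. Fractal Geom. 7 (2020), 271--317.

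\bibitem{KT} K.~Kamalutdinov, A.~Tetenov, Even unique intersection point can break OSC: an example, arXiv:1809.08595.

\bibitem{MY} C.~G.~Moreira, J.-C.~Yoccoz, Stable intersections of regular Cantor sets with large Hausdorff dimensions, Ann. of Math. 154 (2001), 45--96.

\bibitem{PS} Y.~Peres, P.~Shmerkin, Resonance between Cantor sets, Ergodic Theory Dynam. Systems 29 (2009), 201--221.

\bibitem{Sc} A.~Schief, Separation properties for self-similar sets, Proc. Amer. Math. Soc. 122 (1994), 111--115.

\bibitem{Sh} P.~Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions, Ann. of Math. 189 (2019), 319--391.

\bibitem{SS} P.~Shmerkin, B.~Solomyak, Absolute continuity of self-similar measures, their projections and convolutions, Trans. Amer. Math. Soc. 368 (2016), 5125--5151.

\bibitem{SX} K.~Simon, J.-C.~Xiao, Coding multiplicity in self-similar sets on the line, arXiv:2610.18392.

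\bibitem{T1} Y.~Takahashi, On the interior of projections of planar self-similar sets, arXiv:1807.11801.

\bibitem{T2} Y.~Takahashi, Sums of two self-similar Cantor sets, arXiv:1808.05758.

\end{thebibliography}

\end{document}
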